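\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{acorollary}{Corollary}
\newtheorem{alemma}{Lemma}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}
\newtheorem{aremark}{Remark}

\begin{document}

\title{\textbf{Which School Assignments Are Farsightedly Stable?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study school choice when students are farsighted and schools follow their priorities. We show that a matching forms a singleton farsighted stable set if and only if it is Pareto efficient and no coalition of students can all gain by taking seats for which no outsider outranks them. This covers the Top Trading Cycles (TTC) matching, its known variations, and every efficient improvement of the Deferred Acceptance (DA) matching. The DA matching itself belongs to a farsighted stable set if and only if it is efficient. However, farsighted stable sets need not be singletons, and they may consist entirely of inefficient matchings. Recognizing the singleton sets is coNP-complete.
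\end{abstract}

\section{Introduction}\label{S1}

In the school choice model of Abdulkadiro\u{g}lu and S\"onmez (2003), seats are allocated on the basis of students' preferences and schools' priorities. The Deferred Acceptance (DA) mechanism of Gale and Shapley (1962) respects priorities at the expense of efficiency. The Top Trading Cycles (TTC) mechanism, adapted from Shapley and Scarf (1974), makes the opposite choice.

Atay, Mauleon and Vannetelbosch (2025), henceforth AMV, show that this conflict weakens when students evaluate a move by the matching to which it eventually leads.\footnote{Whenever we refer to their definitions and examples, we use the version of December 2022, arXiv:2212.07108.} Their main theorem states that the TTC matching forms a singleton farsighted stable set: it can be reached from every other matching along a farsighted improving path. With separate constructions they obtain the same conclusion for three variations of TTC, due to Morrill (2015) and Hakimov and Kesten (2018). In a closely related model with one farsighted and one myopic side, Do\u{g}an and Ehlers (2023) obtain it for the efficiency-adjusted DA matching of Kesten (2010).

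Each of these results concerns the outcome of one algorithm. Which matchings have this property in general? Call a coalition of students \emph{secure} at a matching if each member holds a seat and everyone who outranks her at that school is also a member. We show that a matching $\nu$ forms a singleton farsighted stable set if and only if it is Pareto efficient and there is no matching at which a secure coalition is strictly better off than at $\nu$. No restriction is placed on quotas, preferences or priorities. The four stability theorems of AMV follow in a few lines. So does the farsighted stability of \emph{every} efficient matching that weakly Pareto dominates the DA matching.

One would like these singletons to be the only farsighted stable sets. We show that they are not: there is a farsighted stable set made of three matchings, none of which is efficient. Larger sets nevertheless never rescue DA. AMV give an example in which the DA matching belongs to no farsighted stable set, and we prove that this happens exactly when it is inefficient. For an arbitrary matching, deciding membership in some farsighted stable set is coNP-hard. Finally, we characterize the singleton sets when students move one at a time and only for a strict gain. The TTC matching may then fail to form one.

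Our main result parallels that of Mauleon, Vannetelbosch and Vergote (2011), who show that the farsighted stable sets of a marriage market with two farsighted sides are the singleton subsets of the core. Larger sets are known to arise with roommates (Klaus, Klijn and Walzl, 2011) and with couples (Atay, Funck, Mauleon and Vannetelbosch, 2025). The idea that a coalition controls the seats from which outsiders cannot exclude it comes from Rong, Tang and Zhang (2020, 2024), who base core concepts for school choice on it. Our blocking conditions are of this type, and our contribution is to show that they describe farsighted stability exactly. The device of taking a seat only in order to vacate it is that of AMV.

Section \ref{S2} sets out the model. Section \ref{S3} proves the characterization. Section \ref{S4} applies it to TTC and DA. Section \ref{S5} deals with larger sets and complexity, and Section \ref{S6} with strict incentives. Section \ref{S7} concludes. Two proofs are in the Appendix.

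\section{School Choice Problems}\label{S2}

A school choice problem $\langle I,S,q,P,F\rangle$ consists of
\begin{itemize}
\item[(\textbf{i})] a set $I$ of $n$ students and a finite set $S$ of schools,
\item[(\textbf{ii})] a quota $q_s\geq 1$ for each school $s$,
\item[(\textbf{iii})] a strict preference $P_i$ over $S\cup\{i\}$ for each student $i$, with weak version $R_i$, where $i$ stands for being unassigned,
\item[(\textbf{iv})] a bijection $F_s:I\to\{1,\ldots,n\}$ for each school $s$, smaller numbers meaning higher priority.
\end{itemize}
We describe $P_i$ by listing the acceptable schools, those with $sP_i i$, from best to worst. The students who \emph{outrank} $i$ at $s$ form the set $\Phi(s,i)=\{j\in I\mid F_s(j)<F_s(i)\}$. We denote by $f(s)$ the student ranked first at $s$.

A matching $\mu$ gives each student $i$ an assignment $\mu(i)\in S\cup\{i\}$ so that each set $\mu(s)=\{i\mid\mu(i)=s\}$ has at most $q_s$ members. Student $i$ \emph{envies} $s$ at $\mu$ if $sP_i\mu(i)$. The matching is individually rational if $\mu(i)R_i i$ for all $i$, and non-wasteful if every envied school is full. It is stable if it has both properties and $\mu(s)\subseteq\Phi(s,i)$ whenever $i$ envies $s$.

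A matching $\mu'$ weakly Pareto dominates $\mu$ if $\mu'(i)R_i\mu(i)$ for all $i$. It Pareto dominates $\mu$ if in addition $\mu'\neq\mu$. A matching that is not Pareto dominated is (Pareto) efficient. Efficient matchings are individually rational and non-wasteful.

The DA matching $\mu^D$ is stable and weakly Pareto dominates every stable matching (Gale and Shapley, 1962). The TTC matching $\mu^T$ is computed in rounds. Each remaining student points to her best option among the schools with seats left and herself, and each such school points to its highest-ranked remaining student. The students on cycles leave with the options to which they point.

\section{Farsighted Stable Sets for School Choice}\label{S3}

A coalition $N\subseteq I\cup S$ can \emph{enforce} $\mu'$ over $\mu$ if two conditions hold at every school $s$. If $\mu'(s)\setminus\mu(s)\neq\emptyset$, then $N$ contains $s$ and all these newcomers. If $\mu'(s)\subsetneq\mu(s)$, then $N$ contains $s$ or all of $\mu(s)\setminus\mu'(s)$. We call $s$ \emph{oversubscribed} in the step from $\mu$ to $\mu'$ if $\#(\mu(s)\cup\mu'(s))>q_s$.

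\begin{adefinition}\label{Dpath}
A farsighted improving path from $\mu$ to $\nu\neq\mu$ is a sequence of distinct matchings $\mu=\mu_0,\ldots,\mu_L=\nu$ in which each $\mu_{l+1}$ is enforced over $\mu_l$ by a coalition $N_l$ such that:
\begin{itemize}
\item[(\textbf{i})] $\nu(i)R_i\mu_l(i)$ for every student $i\in N_l$, with strict preference for at least one;
\item[(\textbf{ii})] if $s$ is oversubscribed, there is an injection from $\mu_l(s)\setminus\mu_{l+1}(s)$ to $\mu_{l+1}(s)\setminus\mu_l(s)$ that sends each student to one who outranks her at $s$;
\item[(\textbf{iii})] if $s$ is not oversubscribed, then $\mu_l(s)\setminus\mu_{l+1}(s)\subseteq N_l$.
\end{itemize}
We write $\nu\in\phi(\mu)$ if such a path exists.
\end{adefinition}

\begin{adefinition}\label{Dset}
A set $V$ of matchings is a farsighted stable set if (IS) $\phi(\mu)\cap V=\emptyset$ for all $\mu\in V$, and (ES) $\phi(\mu)\cap V\neq\emptyset$ for all $\mu\notin V$.
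\end{adefinition}

\begin{aremark}
Conditions (i) and (ii) are those displayed by AMV. Condition (iii) makes explicit what they describe in words: a school turns students away only for lack of room. Without it the question is trivial. The schools, together with one student who prefers $\nu$, could empty all seats in one step, and $\nu$ could be formed in the next. The singleton farsighted stable sets would then be given by all the efficient matchings.
\end{aremark}

Three observations are used throughout. First, a student outside $N_l$ changes her assignment only by being displaced from her school by a newcomer who outranks her there, and that newcomer belongs to $N_l$. Second, the conditions on a step involve only $\mu_l$, $\mu_{l+1}$ and $\nu$. Repetitions can therefore be cut out of a sequence, and we need not check that matchings are distinct.

Third, fix a target $\nu$ and a current matching $\mu$. Call student $i$ \emph{willing} if $\nu(i)R_i\mu(i)$, \emph{eager} if $\nu(i)P_i\mu(i)$, and a \emph{holdout} if she is not willing. Let $H(s)$ be the set of holdouts currently at $s$. If $\nu$ is individually rational, every unassigned student is willing. Provided that someone is eager at $\mu$, each of the following steps satisfies Definition \ref{Dpath}.
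\begin{itemize}
\item[(M1)] Some willing students leave their schools.
\item[(M2)] Some unassigned willing students take vacant seats.
\item[(M3)] Exactly $q_s+1-\#\mu(s)$ unassigned willing students join $s$ and displace one occupant, whom at least one of them outranks.
\end{itemize}
The coalition consists of the movers, the schools they join, and one eager student.

\begin{adefinition}\label{Dsec}
A nonempty set $B\subseteq I$ is \emph{secure} at $\mu$ if $\mu(i)\in S$ and $\Phi(\mu(i),i)\subseteq B$ for all $i\in B$. The pair $(B,\mu)$ is a \emph{secure objection} to $\nu$ if, in addition, $\mu(i)P_i\nu(i)$ for all $i\in B$.
\end{adefinition}

\begin{atheorem}\label{Tmain}
Let $\langle I,S,q,P,F\rangle$ be a school choice problem and $\nu$ a matching. The set $\{\nu\}$ is a farsighted stable set if and only if $\nu$ is Pareto efficient and there is no secure objection to $\nu$.
\end{atheorem}

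The difficulty is that removing one holdout may create several. A school must be filled before anyone can be displaced from it, and the students brought in may refuse to leave. Efficiency provides both enough students to fill the seats and a school at which this can be done safely.

\begin{proof}
(\emph{Only if.}) If $\mu$ Pareto dominates $\nu$, nobody is eager at $\mu$, so $\nu\notin\phi(\mu)$. Now let $(B,\mu)$ be a secure objection and suppose that a path leads from $\mu$ to $\nu$. If $\mu_l$ agrees with $\mu$ on $B$, then $N_l\cap B=\emptyset$ by (i). A member of $B$ can be displaced only by another member, so $\mu_{l+1}$ also agrees with $\mu$ on $B$. By induction so does $\nu$, a contradiction. In both cases (ES) fails.

(\emph{If.}) (IS) is trivial. Since $\nu$ is efficient, someone is eager at every matching other than $\nu$. Hence (M1)--(M3) are available until $\nu$ is reached. It suffices to reach a matching without holdouts, since from there everyone can leave by (M1) and $\nu$ can be formed by (M2).

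Start from a matching with holdouts, and let $T$ be the set of schools at which they sit. We keep $T$ fixed and move to a matching whose holdouts all sit in a proper subset of $T$. The theorem then follows by induction on $\#T$.

\begin{itemize}
\item[Step 1.] \emph{There is $s^*\in T$ such that no student of $\nu(s^*)$ envies a school of $T$ at $\nu$. Moreover, $n>\sum_{s\in T}q_s$.}

Every school of $T$ is envied at $\nu$, and so is full at $\nu$. For $s,t\in T$, draw an arc from $s$ to $t$ if some student of $\nu(s)$ prefers $t$ to $s$. A cycle would yield a Pareto improvement. Hence there are a school $s^*$ with no outgoing arc and a school $t$ with no incoming arc. A student who envies $t$ is not assigned by $\nu$ to any school of $T$, which gives the inequality.

\item[Step 2.] \emph{Suppose that all holdouts sit in $T$, that $i\in H(s)$, and that $j\in\Phi(s,i)$ is willing. Then $i$ can be made unassigned so that all other holdouts keep their seats and new holdouts appear only at $s$. If all students of $\nu(s)$ are willing, this can be done with $j$ as the only possible new holdout.}

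Let all willing students leave by (M1). By Step 1, their number is
\[
n-\sum_{t\in T}\#H(t)\;\geq\;1+\sum_{t\in T}\big(q_t-\#H(t)\big)\;\geq\;1+q_s-\#H(s).
\]
So $j$ and $q_s-\#H(s)$ others can join $s$ and displace $i$ by (M3). Notice that $q_s-\#H(s)\leq q_s-1\leq\#(\nu(s)\setminus\{j\})$. If all students of $\nu(s)$ are willing, the other entrants can thus be taken from $\nu(s)$, and they remain willing at $s$.

\item[Step 3.] \emph{Suppose that all holdouts sit in $T$ and $H(s^*)\neq\emptyset$. Then $\sum_{i\in H(s^*)}F_{s^*}(i)$ can be strictly decreased while keeping all holdouts in $T$.}

Let $\mu$ be the current matching. Draw an arc from each holdout $i$ to every student of $\Phi(\mu(i),i)$. Let $B$ consist of $H(s^*)$ and all students who can be reached from it. If $B$ contained only holdouts, $(B,\mu)$ would be a secure objection. So there is a directed path $i_0,\ldots,i_r$ from a student of $H(s^*)$ to a willing student. Take a shortest one. Then $i_1,\ldots,i_{r-1}$ are distinct holdouts, and none of them sits at $s^*$.

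For $p=r-1,\ldots,1$ in turn, apply Step 2 with $i=i_p$ and $j=i_{p+1}$. Each application makes $i_p$ willing and leaves $i_0,\ldots,i_{p-1}$ in place. At the end $i_1$ is willing, $H(s^*)$ is unchanged, and all holdouts sit in $T$. By the choice of $s^*$, no student of $\nu(s^*)$ can be a holdout at a school of $T$, so all these students are willing. The second part of Step 2 now removes $i_0$ from $H(s^*)$ and adds at most $i_1$. Since $i_1$ outranks $i_0$ at $s^*$, the sum decreases.

\item[End.] After finitely many repetitions of Step 3, all holdouts sit in $T\setminus\{s^*\}$.\qedhere
\end{itemize}
\end{proof}

\section{Top Trading Cycles and Deferred Acceptance}\label{S4}

\subsection{The TTC Matching and Its Variations}

\begin{acorollary}\label{Cttc}
Let $\nu$ be Pareto efficient. Suppose that there is a function $\tau:I\to\mathbb{N}$ such that $\tau(f(s))<\tau(i)$ whenever $i$ envies $s$ at $\nu$. Then $\{\nu\}$ is a farsighted stable set.
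\end{acorollary}

\begin{proof}
Suppose that $(B,\mu)$ is a secure objection, and let $i$ minimize $\tau$ on $B$. She envies $s=\mu(i)$ at $\nu$, so $\tau(f(s))<\tau(i)$. But $f(s)\in B$ because $B$ is secure, a contradiction.
\end{proof}

For $\mu^T$, let $\tau(i)$ be the round in which $i$ leaves. A school $s$ that she envies ran out of seats in an earlier round, and $f(s)$ had left by the end of that round. This gives the main theorem of AMV. The same argument covers the three variations they consider. In Morrill's (2015) two algorithms, as long as $f(s)$ remains, $s$ is in no cycle and the other students cannot clinch all its seats. In Hakimov and Kesten's (2018) algorithm, $f(s)$ is endowed with a seat at $s$ until she leaves.

\begin{aexample}[Haeringer, 2017; Example 1 of AMV]\label{Ex1}
Let $(q_{s_1},q_{s_2},q_{s_3})=(2,1,1)$, with the following preferences and priorities.
\begin{center}
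\begin{tabular}{cccc|ccc}
$P_{i_1}$&$P_{i_2}$&$P_{i_3}$&$P_{i_4}$&$F_{s_1}$&$F_{s_2}$&$F_{s_3}$\\ \hline
$s_1$&$s_1$&$s_2$&$s_1$&$i_1$&$i_1$&$i_2$\\
$s_2$&$s_2$&$s_1$&$s_3$&$i_3$&$i_2$&$i_3$\\
$s_3$&$s_3$&$s_3$&$s_2$&$i_4$&$i_4$&$i_4$\\
&&&&$i_2$&$i_3$&$i_1$
\end{tabular}
\end{center}
\end{aexample}

Write a matching as the list of the assignments of $i_1,\ldots,i_4$. Student $i_1$ alone has a secure objection unless she gets $s_1$. The efficient matchings that give her $s_1$ are
\[
\mu^T=(s_1,s_1,s_2,s_3),\qquad \mu^B=(s_1,s_3,s_2,s_1),\qquad (s_1,s_2,s_3,s_1),
\]
where $\mu^B$ is the outcome of the Boston mechanism. Corollary \ref{Cttc} applies to each of them with $\tau(i_k)=k$. So there are exactly three singleton farsighted stable sets.

\begin{aremark}\label{Rind}
AMV state that $\{\mu^T\}$ is the only farsighted stable set in this example, and that $\mu^B\notin\phi(\mu^D)$. However,
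\[
\mu^D=(s_1,s_2,s_1,s_3),\quad (s_2,i_2,s_1,i_4),\quad (i_1,i_2,i_3,i_4),\quad \mu^B
\]
is a farsighted improving path whose first coalition is $\{i_1,i_4,s_2\}$. It relies on the help of $i_1$, who ends where she started. Their definition allows such help, and Section \ref{S6} shows that their theorem needs it.
\end{aremark}

\subsection{The DA Matching and Its Improvements}

If $s$ is envied at $\mu^D$, let $e(s)$ be the student with the highest priority at $s$ among those who envy it. The next lemma is the stable improvement cycle argument of Erdil and Ergin (2008).

\begin{alemma}\label{Lcycle}
Let $T$ be a nonempty set of schools, each envied at $\mu^D$. Then $\mu^D(e(s))\notin T$ for some $s\in T$.
\end{alemma}

\begin{proof}
Otherwise the map $s\mapsto\mu^D(e(s))$ has a cycle in $T$. Move $e(s)$ to $s$ for every $s$ on the cycle. The new matching Pareto dominates $\mu^D$ and has the same enrollment at every school. A student who now envies a school $s$ also envied it at $\mu^D$. She is therefore outranked by all of $\mu^D(s)$, and by $e(s)$ if $e(s)$ has moved to $s$. So the new matching is stable, which contradicts the optimality of $\mu^D$.
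\end{proof}

\begin{atheorem}\label{Tda}
Let $\langle I,S,q,P,F\rangle$ be a school choice problem.
\begin{itemize}
\item[(\textbf{a})] If $\nu$ is Pareto efficient and weakly Pareto dominates $\mu^D$, then $\{\nu\}$ is a farsighted stable set.
\item[(\textbf{b})] The matching $\mu^D$ belongs to some farsighted stable set if and only if it is Pareto efficient.
\end{itemize}
\end{atheorem}

\begin{proof}[Proof of (a)]
A secure objection $(B,\mu)$ to $\nu$ is also one to $\mu^D$. Let $T=\{\mu(i)\mid i\in B\}$. For each $s\in T$, some $i\in B$ with $\mu(i)=s$ envies $s$ at $\mu^D$. Hence $s$ is full at $\mu^D$, and
\[
\mu^D(s)\cup\{e(s)\}\subseteq\Phi(s,i)\cup\{i\}\subseteq B.
\]
Since $\#B\leq\sum_{s\in T}q_s$, it follows that $B=\bigcup_{s\in T}\mu^D(s)$. Thus $\mu^D(e(s))\in T$ for all $s\in T$, contradicting Lemma \ref{Lcycle}. Theorem \ref{Tmain} now applies.
\end{proof}

Part (a) includes the efficiency-adjusted DA matching when all students consent (Kesten, 2010; see also Reny, 2022). Part (b) does not follow from Theorem \ref{Tmain} alone, because an inefficient matching can belong to a larger stable set, as we show next. Its proof is in Appendix \ref{AP1}.

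\section{Larger Farsighted Stable Sets}\label{S5}

\begin{atheorem}\label{Tlarge}
There is a school choice problem with unit quotas that has a farsighted stable set consisting of three Pareto inefficient matchings.
\end{atheorem}

The example reproduces, by means of priorities, two copies of the three-person cycle that is familiar from roommate problems.

\begin{aexample}\label{Ex2}
There are two identical, disjoint regions. Each has three districts, indexed by $k$ modulo $3$. District $k$ has two one-seat schools $s_k,t_k$ and three students $a_k,b_k,c_k$. The priorities not shown are arbitrary.
\begin{center}
\begin{tabular}{ccc|cc}
$P_{a_k}$&$P_{b_k}$&$P_{c_k}$&$F_{s_k}$&$F_{t_k}$\\ \hline
$s_k$&$t_k$&$t_k$&$a_{k+1}$&$a_{k-1}$\\
$t_k$&$s_k$&&$a_k$&$a_k$\\
&&&$\vdots$&$\vdots$
\end{tabular}
\end{center}
Let $\omega_k$ be the matching of one region whose matched pairs are
\[
(a_k,s_k),\,(c_k,t_k),\ \ (a_{k+1},t_{k+1}),\,(b_{k+1},s_{k+1}),\ \ (b_{k+2},s_{k+2}),\,(c_{k+2},t_{k+2}).
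\]
Let $\nu_k$ coincide with $\omega_k$ in the first region and with $\omega_{-k}$ in the second, and let $V=\{\nu_0,\nu_1,\nu_2\}$.
\end{aexample}

\begin{proof}[Proof of Theorem \ref{Tlarge}]
Students accept only schools of their own district, so Pareto improvements can be found district by district. At $\omega_k$, students $a_k$, $c_k$ and $c_{k+2}$ have their first choices and must keep them, which forces $b_{k+2}$ to keep $s_{k+2}$. The only improvement is that $a_{k+1}$ and $b_{k+1}$ exchange seats. In particular, every matching in $V$ is inefficient.

Say that a region shows \emph{pattern} $k$ if $a_k$ is at $s_k$ and $a_{k+1}$ is at $t_{k+1}$. These two students then form a secure set. A region shows at most one pattern, and $\omega_k$ shows pattern $k$. Both students in pattern $k+1$ are strictly better off than at $\omega_k$. By the first part of the proof of Theorem \ref{Tmain}, no path starts with pattern $k+1$ in a region and ends with $\omega_k$ there.

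(IS) The first region gives $\nu_k\notin\phi(\nu_{k+1})$, and the second gives $\nu_k\notin\phi(\nu_{k-1})$.

(ES) Let $\mu\notin V$. Call $\nu\in V$ \emph{open} if there is no region in which, for some $k$, $\nu$ equals $\omega_k$ and $\mu$ shows pattern $k+1$. Each region rules out at most one element of $V$, so some $\nu$ is open.

We may assume that someone is eager at $\mu$ for the target $\nu$. Indeed, otherwise $\mu$ Pareto dominates $\nu$, so in some region $\mu$ is obtained from $\omega_k$ by the exchange above. That region shows no pattern, so a second element of $V$ is open. It gives an acceptable school to $a_{k+2}$, who is unassigned at $\mu$, and we take it as the target instead.

Let all willing students leave by (M1). We then remove the holdouts one at a time. Every school $s$ is unacceptable to $f(s)$. Hence, if $f(s)$ is unassigned, she can displace a holdout from $s$ by (M3) and leave again by (M1). Consider a region in which $\nu$ equals $\omega_k$. Student $a_k$ has her first choice at $\nu$, so she is now unassigned, and she stays eager during these removals.

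Student $a_{k+1}$ can be a holdout only at $s_{k+1}$. If $a_{k+2}$ is a holdout at $s_{k+2}$, then $a_k$ removes her. If $a_{k+2}$ is a holdout at $t_{k+2}$, then $a_{k+1}$ is not at $s_{k+1}$, because $\nu$ is open. So $a_{k+1}$ is unassigned and removes her. Next, $a_{k+2}$ removes $a_{k+1}$ if necessary. Now $a_0,a_1,a_2$ are all unassigned, and they remove the remaining holdouts of the region. Once both regions are empty, (M2) forms $\nu$.
\end{proof}

Could some other easily checked condition identify the matchings that belong to a farsighted stable set? Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time test does so, and none can replace the condition of Theorem \ref{Tmain}.

\begin{atheorem}\label{Thard}
Given a school choice problem and a matching $\nu$, it is coNP-complete to decide whether $\{\nu\}$ is a farsighted stable set, and coNP-hard to decide whether $\nu$ belongs to some farsighted stable set. Both statements hold even if all quotas equal one and $\nu$ is Pareto efficient.
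\end{atheorem}

The proof is in Appendix \ref{AP2}.

\section{Strict Incentives}\label{S6}

Definition \ref{Dpath} lets indifferent students take part in a move, and it lets a newcomer displace any occupant whom she outranks. We now drop both features. In each step of a \emph{strict path} to $\nu$, a single eager student either becomes unassigned or moves to a new school. If that school is full, she must outrank its lowest-ranked occupant, who becomes unassigned. With unit quotas, these are the paths of Atay, Mauleon and Vannetelbosch (2022) with an unlimited horizon.

Call $B\subseteq I$ \emph{guarded} at $\mu$ if every $i\in B$ with $\mu(i)=s\in S$ satisfies
\[
\#\{j\in\Phi(s,i)\mid j\notin B\text{ or }\mu(j)=s\}<q_s .
\]
The pair $(B,\mu)$ is a \emph{guarded objection} to $\nu$ if, in addition, $\mu(i)R_i\nu(i)$ for all $i\in B$, with strict preference for at least one.

\begin{atheorem}\label{Tstrict}
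Let $\langle I,S,q,P,F\rangle$ be a school choice problem and $\nu$ a matching. There is a strict path to $\nu$ from every other matching if and only if there is no guarded objection to $\nu$.
\end{atheorem}

\begin{proof}
(\emph{Only if.}) Let $(B,\mu)$ be a guarded objection, and consider a strict path from $\mu$ to $\nu$. As long as all members of $B$ have their initial assignments, none of them is eager. So the first member $i$ whose assignment changes is displaced from her school $s$. Just after that step, $s$ has $q_s$ occupants who outrank $i$, each of whom is outside $B$ or in $\mu(s)$. This is impossible because $B$ is guarded. Hence $\nu$ agrees with $\mu$ on $B$, a contradiction.

(\emph{If.}) The matching $\nu$ is individually rational, since a single unassigned student forms a guarded set. For a matching $\mu$, let $w(\mu)=\sum_{s\in S}\max_{i\in\mu(s)}F_s(i)$, where empty schools contribute zero. From any matching, let the eager students who hold seats leave one by one. This does not increase $w$. Let $\mu$ be the result and let $B$ be the set of students who are not eager at $\mu$. All students outside $B$ are unassigned.

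Suppose that $B$ is not guarded at $\mu$. Then some student $i$ at some school $s$ is outranked by at least $q_s$ students of $(I\setminus B)\cup\mu(s)$. Let $Q$ consist of the $q_s$ highest-ranked students of this set. The members of $Q\setminus\mu(s)$ are eager, and we let them join $s$ one by one. Whenever $s$ is full and one of them is still waiting, its lowest-ranked occupant is outside $Q$, so the move is allowed. In the end $s$ enrolls exactly $Q$. All its occupants then outrank $i$, so $w$ has decreased, and we start again.

Eventually $B$ is guarded at $\mu$. Since $(B,\mu)$ is not a guarded objection, $\mu$ agrees with $\nu$ on $B$. The other students are eager and unassigned. They can take their seats under $\nu$ one by one without displacing anyone.
\end{proof}

\begin{aexample}[Morrill, 2015; Example 2 of AMV]\label{Ex3}
Let $q_{s_1}=2$ and $q_{s_2}=1$. Let $P_{i_1}=P_{i_3}=s_2,s_1$ and $P_{i_2}=s_1,s_2$. The priority order is $i_1,i_2,i_3$ at $s_1$ and $i_2,i_3,i_1$ at $s_2$.
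\end{aexample}

Here $\mu^T=(s_2,s_1,s_1)$. The set $\{i_2,i_3\}$ and the matching $\mu=(s_1,s_1,s_2)$ form a guarded objection to $\mu^T$, so no strict path leads from $\mu$ to $\mu^T$. Only $i_2$ can displace $i_3$, and she gains nothing by doing so. Thus, when schools have several seats, the farsighted stability of TTC depends on the cooperation of indifferent students.

\section{Conclusion}\label{S7}

A matching is farsightedly stable on its own exactly when it is efficient and admits no secure objection. The TTC matching passes this test, and so do all efficient improvements of the DA matching. Farsightedness therefore rules out DA whenever it is inefficient, but it does not choose between trading priorities and improving on DA. Larger farsighted stable sets exist, and we have not classified them. Nor have we determined how long a horizon students need in order to stabilize the matchings of Theorem \ref{Tmain}.

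\appendix

\section{Appendix}

\subsection{Proof of Theorem \ref{Tda}(b)}\label{AP1}

\begin{alemma}\label{Lguar}
Let $\mu$ belong to a farsighted stable set $V$. Then $\mu$ is individually rational, and $\mu(f(s))\,R_{f(s)}\,s$ for every school $s$.
\end{alemma}

\begin{proof}
Suppose that $oP_i\mu(i)$, where $o=i$ or $o$ is a school with $f(o)=i$. Obtain $\mu'$ by moving $i$ to $o$, displacing one occupant if $o$ is a full school. This step satisfies Definition \ref{Dpath} for every target that $i$ finds at least as good as $o$. Hence $\mu'\in\phi(\mu)$. By (IS) and (ES), there is a path from $\mu'$ to some $\mu''\in V$.

Student $i$ cannot be displaced from $o$. So either she stays there along this path, or she belongs to the coalition at the step in which she first leaves. In both cases $\mu''(i)R_i o$. Thus $\mu''\neq\mu$, and prefixing the step from $\mu$ to $\mu'$ gives $\mu''\in\phi(\mu)$. This contradicts (IS).
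\end{proof}

The ``if'' part of Theorem \ref{Tda}(b) follows from part (a). For the converse, write $\nu=\mu^D$ and let $V$ be a farsighted stable set containing $\nu$. By Theorem \ref{Tmain}, it is enough to show that $V=\{\nu\}$. Suppose that $\mu\in V\setminus\{\nu\}$. We contradict (IS) by showing that $\nu\in\phi(\mu)$ or $\mu\in\phi(\nu)$.

Let $D=\{i\mid\nu(i)P_i\mu(i)\}$. If $D=\emptyset$, then $\mu$ Pareto dominates $\nu$. The students who gain can leave their seats under $\nu$ and then take their seats under $\mu$, so $\mu\in\phi(\nu)$. Assume from now on that $D\neq\emptyset$. By Lemma \ref{Lguar}, $\nu$ assigns every member of $D$ to a school.

\medskip\noindent\textbf{Moving from $\mu$ towards $\nu$.} At a given matching, let $U$ be the set of unassigned students who have a seat under $\nu$. They are all eager. Let $U_s=U\cap\nu(s)$. Call the matching \emph{bare} if only holdouts have seats and $U\neq\emptyset$. Call a holdout an \emph{insider} if she has a seat under $\nu$, and an \emph{outsider} otherwise. At a bare matching,
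\begin{equation}\label{count}
\#U+\#\{\text{insiders}\}=\sum_{s\in S}\#\nu(s).
\end{equation}
Since $\nu$ is stable, $H(s)\neq\emptyset$ implies that $\#\nu(s)=q_s$ and that every student of $\nu(s)$ outranks every student of $H(s)$.

From $\mu$, let all willing students leave. This gives a bare matching with $D\subseteq U$. As long as there is an insider, apply one of the following steps.

\begin{itemize}
\item[Step A.] \emph{Some school $s$ has $\#U_s+\#H(s)>q_s$.} Choose $i\in H(s)$, an insider if possible. Let $q_s+1-\#H(s)$ members of $U_s$ displace $i$ by (M3) and then leave by (M1). The second move needs an eager student. There is one if $i$ is an insider or if some member of $U$ did not enter.

In the remaining case, $H(s)$ contains only outsiders, $U\subseteq\nu(s)$, and $\#U=q_s+1-\#H(s)$. The insiders sit at other schools, so there are at most $\sum_{t\neq s}\#\nu(t)$ of them. By (\ref{count}), $\#U\geq q_s$. Hence $U=\nu(s)$ and $H(s)=\{i\}$. In this case we replace the two moves above as follows.

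If $q_s\leq2$, we \emph{halt}. If $q_s\geq3$, the lowest-ranked member $u$ of $U$ first takes a vacant seat at $s$. Next, the other $q_s-1\geq2$ members join $s$, while $u$ leaves and $i$ is displaced. This satisfies Definition \ref{Dpath}, since $s$ is oversubscribed and all newcomers outrank both $u$ and $i$. Finally, the newcomers leave. Some member of $U$ is unassigned, and so eager, before each of these moves.

Unless we halt, the net effect of Step A is to make $i$ unassigned.

\item[Step B.] \emph{No such school exists.} Then $\#U_s+\#H(s)\leq\#\nu(s)$ for every $s$. Summing over $s$ and using (\ref{count}), we find that all holdouts are insiders and that all these inequalities are equalities. Let $T=\{s\mid H(s)\neq\emptyset\}$. For every holdout $j$ we have $j\notin U$, so the equality at the school $\nu(j)$ gives $\nu(j)\in T$.

By Lemma \ref{Lcycle}, there is $s\in T$ with $\nu(e(s))\notin T$. Student $e(s)$ is therefore not a holdout, so she is unassigned. She is not in $\nu(s)$, and she outranks all of $H(s)$. Let $e(s)$ and the $q_s-\#H(s)$ members of $U_s$ displace some $i\in H(s)$ by (M3). Now $i$ is eager, and the members of $U_s$ leave by (M1).

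The net effect is that $e(s)$ replaces $i$ as a holdout at $s$. Afterwards $i\in U\setminus\nu(s)$, and no school other than $s$ has an outsider.
\end{itemize}

Each completed step leads to a bare matching and decreases $\sum_{s}\sum_{i\in H(s)}F_s(i)$. If we never halt, we reach a bare matching without insiders. All members of $U$ then take their seats under $\nu$ at once. Every school $s$ with holdouts is oversubscribed and receives $q_s$ students who outrank them, so all holdouts can be displaced. The result is $\nu$, and so $\nu\in\phi(\mu)$.

\medskip\noindent\textbf{Moving from $\nu$ to $\mu$ after a halt.} Suppose that we halt at school $s$. Then no Step B was performed. To see this, suppose that the last one took place at school $s'$. From then on, outsiders can sit only at $s'$ and $U\nsubseteq\nu(s')$, because Step A creates no holdouts and removes nobody from $U$. This rules out a halt.

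Hence the remaining holdouts still have their seats under $\mu$, and $D\subseteq U=\nu(s)$. Let $x$ be the outsider at $s$, let $y$ be an insider, and let $z=f(s)$. Then $\mu(x)=s$, $\mu(y)\neq s$ and $\mu(y)P_y\nu(y)P_y y$. Also $z\neq x$, since the students of $\nu(s)$ outrank $x$, and $\mu(z)R_z s$ by Lemma \ref{Lguar}.

Now start from $\nu$ and take $\mu$ as the target. The holdouts are the members of $D$, who all sit at $s$. While one of them remains there, let all willing students leave, and displace her by (M3). Since $q_s\leq2$, this requires one or two entrants. We use $z$, together with $x$ if needed. Both are willing at $s$, so no new holdout appears. When no holdout is left, (M1) and (M2) form $\mu$.

Before the end, student $y$ is at $\nu(y)$, or unassigned, or at $s$ with $y=z$. In each case she strictly prefers $\mu(y)$, so she is eager throughout. Thus $\mu\in\phi(\nu)$.\hfill\qedsymbol

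\subsection{Proof of Theorem \ref{Thard}}\label{AP2}

By Theorem \ref{Tmain}, a Pareto improvement or a secure objection certifies that $\{\nu\}$ is not a farsighted stable set, and one of them exists whenever it is not. So the first problem is in coNP.

For hardness we reduce from the satisfiability of formulas in conjunctive normal form, which is NP-complete (Cook, 1971). Given a formula, create a student $i_0$, a student $i_x$ for each variable $x$, a student $i_C$ for each clause $C$, and a student $j_\ell$ for each literal $\ell\in\{x,\neg x\}$. Create the following one-seat schools, completing the priorities and the orders of acceptable schools arbitrarily.
\begin{center}
\begin{tabular}{lll}
School&Acceptable to&Priority order begins with\\ \hline
$s_0$&$i_0$&all $i_x$ and all $i_C$, then $i_0$\\
$s_\ell$, for $\ell\in\{x,\neg x\}$&$i_x$ and $j_\ell$&$i_0,\ i_x,\ j_\ell$\\
$s_{C,\ell}$, for $\ell\in C$&$i_C$&$i_0,\ j_\ell,\ i_C$
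\end{tabular}
\end{center}
For each school add one further student, its \emph{resident}, who accepts only that school. Let $\nu$ assign every resident to her school. All seats go to students who rank them first, so $\nu$ is efficient.

\medskip\noindent\emph{There is a secure objection to $\nu$ if and only if the formula is satisfiable.} Given a satisfying truth assignment, place $i_0$ at $s_0$, each $j_\ell$ with $\ell$ true at $s_\ell$, each $i_x$ at the school of the false literal of $x$, and each $i_C$ at some $s_{C,\ell}$ with $\ell$ true. These students form a secure set and all gain.

Conversely, let $(B,\mu)$ be a secure objection. Then $B$ contains no resident, and its members sit at acceptable schools. Any member other than $i_0$ is outranked at her school by $i_0$, so $i_0\in B$. She sits at $s_0$, so $B$ contains all $i_x$ and all $i_C$. Each $i_x$ occupies $s_x$ or $s_{\neg x}$, so $B$ contains at most one of $j_x$ and $j_{\neg x}$. Each $i_C$ occupies some $s_{C,\ell}$, so $B$ contains $j_\ell$ for some $\ell\in C$. Making true all literals $\ell$ with $j_\ell\in B$ therefore satisfies the formula.

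\medskip\noindent\emph{A farsighted stable set that contains $\nu$ equals $\{\nu\}$.} Suppose that it also contains $\mu\neq\nu$. By Lemma \ref{Lguar}, $\mu$ is individually rational. If only residents have seats at $\mu$, then (M2) gives $\nu\in\phi(\mu)$. Otherwise some non-resident $y$ has a seat at $\mu$. Start from $\nu$ with target $\mu$. For every school $s$, student $f(s)$ is a non-resident who finds $s$ unacceptable. So, one school after another, $f(s)$ can displace the resident and leave. Then (M2) forms $\mu$. Until the end, $y$ is unassigned or at an unacceptable school, and so is eager. Hence $\mu\in\phi(\nu)$. Both cases contradict (IS).

\medskip
By Theorem \ref{Tmain}, each of the two questions about $\nu$ has a positive answer exactly when the formula is unsatisfiable.\hfill\qedsymbol

\section*{References}

\begin{description}
\item[Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003),] ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729--747.

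\item[Atay, A., S. Funck, A. Mauleon, and V. Vannetelbosch (2025),] ``Matching markets with farsighted couples'', \textit{Social Choice and Welfare} 64, 465--481.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2022),] ``Limited farsightedness in priority-based matching'', arXiv:2212.07427.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2025),] ``School choice with farsighted students'', \textit{Games and Economic Behavior} 149, 148--163; arXiv:2212.07108.

\item[Cook, S.A. (1971),] ``The complexity of theorem-proving procedures'', \textit{Proceedings of the Third ACM Symposium on Theory of Computing}, 151--158.

\item[Do\u{g}an, B., and L. Ehlers (2023),] ``Existence of myopic-farsighted stable sets in matching markets'', working paper version.

\item[Erdil, A., and H. Ergin (2008),] ``What's the matter with tie-breaking? Improving efficiency in school choice'', \textit{American Economic Review} 98, 669--689.

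\item[Gale, D., and L.S. Shapley (1962),] ``College admissions and the stability of marriage'', \textit{American Mathematical Monthly} 69, 9--15.

\item[Haeringer, G. (2017),] \textit{Market Design: Auctions and Matching}, MIT Press.

\item[Hakimov, R., and O. Kesten (2018),] ``The equitable top trading cycles mechanism for school choice'', \textit{International Economic Review} 59, 2219--2258.

\item[Kesten, O. (2010),] ``School choice with consent'', \textit{Quarterly Journal of Economics} 125, 1297--1348.

\item[Klaus, B., F. Klijn, and M. Walzl (2011),] ``Farsighted stability for roommate markets'', \textit{Journal of Public Economic Theory} 13, 921--933.

\item[Mauleon, A., V. Vannetelbosch, and W. Vergote (2011),] ``Von Neumann--Morgenstern farsightedly stable sets in two-sided matching'', \textit{Theoretical Economics} 6, 499--521.

\item[Morrill, T. (2015),] ``Two simple variations of top trading cycles'', \textit{Economic Theory} 60, 123--140.

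\item[Reny, P.J. (2022),] ``Efficient matching in the school choice problem'', \textit{American Economic Review} 112, 2025--2043.

\item[Rong, K., Q. Tang, and Y. Zhang (2020),] ``On stable and efficient mechanisms for priority-based allocation problems'', \textit{Journal of Economic Theory} 187, 105014.

\item[Rong, K., Q. Tang, and Y. Zhang (2024),] ``The core of school choice problems'', \textit{Economic Theory} 77, 783--800.

\item[Shapley, L.S., and H. Scarf (1974),] ``On cores and indivisibility'', \textit{Journal of Mathematical Economics} 1, 23--37.
\end{description}

\end{document}
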